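# Autoregressive persistence and Mallows–Riordan polynomials: a proof by pyramids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer, Bostan, Raschel and Simon expressed the persistence probabilities of an AR(1) sequence with symmetric uniform innovations through Mallows–Riordan polynomials. We give a short geometric proof. The persistent paths form a polytope, and cutting it into pyramids from one vertex produces the classical recurrence for these polynomials, term by term. We also give short pathwise proofs of the two factorizations, due to the same authors, that relate the drifts $\theta$ and $1/\theta$.

## 1 Introduction and main results

The Mallows–Riordan polynomials $J_1=J_2=1$, $J_3=2+\theta$, $J_4=6+6\theta+3\theta^2+\theta^3,\ldots$ are defined by the identity of formal power series

$$
\log\Bigg(\sum_{n\ge0}\theta^{n(n-1)/2}\,\frac{z^n}{n!}\Bigg)=\sum_{n\ge1}(\theta-1)^{n-1}J_n(\theta)\,\frac{z^n}{n!}. \tag{1}
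$$

They count labeled trees by inversions [10]. Put $a_0=0$ and $a_k=1+\theta+\cdots+\theta^{k-1}$ for $k\ge1$. The quantities $c_n=J_{n+1}(\theta)/n!$ are determined by the classical recurrence [8, 10]

$$
c_0=1,\qquad n\,c_n=\sum_{k=1}^n a_k\,c_{k-1}\,c_{n-k}\quad(n\ge1). \tag{2}
$$

For completeness, we recall how (2) follows from (1). Write the left side of (1) as $L=\log E$. Since $E'(z)=E(\theta z)$, we have $L'(z)=e^{L(\theta z)-L(z)}$, and hence

$$
L''(z)=\big(\theta L'(\theta z)-L'(z)\big)\,L'(z).
$$

Insert $L'(z)=\sum_{n\ge0}(\theta-1)^nc_nz^n$, compare coefficients of $z^{n-1}$, and cancel the polynomial $(\theta-1)^n$, using $\theta^k-1=(\theta-1)a_k$. This gives (2).

Now let $\theta$ be real and let $X_1,X_2,\ldots$ be i.i.d. random variables. The AR(1) sequence with drift $\theta$ and innovations $X_n$ is

$$
Y_0=0,\qquad Y_n=\theta Y_{n-1}+X_n\quad(n\ge1).
$$

Its persistence probabilities are $p_0(\theta)=1$ and $p_n(\theta)=\mathbb P[Y_1\ge0,\ldots,Y_n\ge0]$. We write $p_n^U(\theta)$ when the innovations are uniform on $[-1,1]$. The purpose of this note is to simplify the proof of the main theorem of Alsmeyer, Bostan, Raschel and Simon.

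**Theorem 1** ([1]). *If $-1\le\theta\le\frac12$ and $n\ge1$, then*

$$
p_n^U(\theta)=\frac{J_{n+1}(\theta)}{2^n\,n!}.
$$

Three proofs appear in [1, §2.1], all starting from an $n$-fold iterated integral. The first integrates repeatedly to obtain a linear recurrence, and then matches two ratios of power series through a double binomial sum. The second and third use successive substitutions to reach another iterated integral, which a separate proposition evaluates by repeated integration. For $\theta>0$, one may instead appeal to a volume formula of Stanley and Pitman [11], as noted in [1]. For $\theta>1$, the same volume was found by Konvalinka and Pak [7] through a triangulation indexed by labeled trees.

The proof in Section 2 evaluates no integral and needs no enumeration. It reads the quadratic recurrence (2) as a sum of volumes of pyramids: $a_k$ is a height, $c_{k-1}c_{n-k}$ is the volume of a base, and $n$ is the dimension. The polytope in question already occurs as a domain of integration in [1]. Computing volumes by pyramids is classical, see Lasserre [9], and has been applied to other combinatorial polytopes in [2, 4]. What we add is the choice of an apex for which the decomposition is exactly (2).

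Two further theorems of [1] relate the drifts $\theta$ and $1/\theta$ for general innovations. They are not needed for Theorem 1, but they too follow by cutting a path at a zero.

**Theorem 2** ([1]). *If $\theta<0$ and the law of $X_1$ has no atom in $[0,\infty)$, then*

$$
\sum_{k=0}^n(-1)^k\,p_k(\theta)\,p_{n-k}(1/\theta)=0\qquad(n\ge1).
$$

Let $\widetilde p_n$ denote the persistence probabilities for the innovations $-X_1,-X_2,\ldots$ The next result was obtained in [1] for symmetric laws, where $\widetilde p_n=p_n$, and in general by Donnart and Simon [5].

**Theorem 3** ([1, 5]). *If $\theta>0$ and the law of $X_1$ has no atom, then*

$$
\sum_{k=0}^n p_k(\theta)\,\widetilde p_{n-k}(1/\theta)=1\qquad(n\ge0).
$$

The proofs in [1, 5] remove the innovations one at a time from a multiple integral. In Sections 3 and 4 we identify each product as the probability of an event. This adapts the familiar splitting of a random walk at its minimum [6, §XII.8]. The inversion of $\theta$ comes from time reversal, as it does for moving averages in [3, Lemma 1].

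## 2 The case $\theta\in[-1,\frac12]$

For $\theta\ge-1$, and with the convention $y_0=0$, let

$$
P_n=\{y\in\mathbb R^n:\ 0\le y_k\le1+\theta y_{k-1}\ \text{ for }k=1,\ldots,n\},\qquad V_n=\operatorname{vol}_n(P_n).
$$

Here $P_0$ is a point and $V_0=1$. On $P_n$ we have $y_k\le1$ if $\theta\le0$. If $\theta\ge0$, we have $y_k\le a_k$ by induction, because $a_k=1+\theta a_{k-1}$. Thus $P_n$ is bounded, and for $y\in P_n$ and $0\le k\le n$,

$$
-1\ \le\ \theta y_k\ \le\ \max(0,\ \theta+\cdots+\theta^k). \tag{3}
$$

Since $P_n$ contains the cube $[0,\frac12]^n$, it is an $n$-dimensional convex polytope, and each $F_k=P_n\cap\{y_k=0\}$, $1\le k\le n$, is a facet.

**Proposition 2.1.** *For $\theta\ge-1$ and $n\ge0$, we have $V_n=J_{n+1}(\theta)/n!$.*

*Proof.* Let $n\ge1$. Joining a point of a convex polytope to each facet cuts the polytope into pyramids with disjoint interiors. Each has volume $\frac1n\times\text{height}\times\text{base}$.

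Take as apex $a=(a_1,\ldots,a_n)$, the path whose innovations all equal $1$. It lies on all $n$ hyperplanes $y_k=1+\theta y_{k-1}$, and its coordinates are nonnegative because $\theta\ge-1$. So $a\in P_n$, and the pyramids over the facets in these hyperplanes have height zero. There remain the pyramids over $F_1,\ldots,F_n$, whose heights are $a_1,\ldots,a_n$.

To find the base $F_k$, set $y_k=0$ in the definition of $P_n$. The constraints of index less than $k$ say that $(y_1,\ldots,y_{k-1})\in P_{k-1}$. Those of index greater than $k$ say that $(y_{k+1},\ldots,y_n)\in P_{n-k}$. The constraint of index $k$ becomes $0\le1+\theta y_{k-1}$, which holds on all of $P_{k-1}$ by (3). Therefore

$$
F_k=P_{k-1}\times\{0\}\times P_{n-k},
$$

and adding up the pyramids gives

$$
V_n=\frac1n\sum_{k=1}^n a_k\,V_{k-1}\,V_{n-k}.
$$

This is (2), so $V_n=c_n$ for all $n$. $\square$

*Proof of Theorem 1.* Given the past, $Y_k$ is uniform on an interval of length $2$ centered at $\theta Y_{k-1}$. Hence $2^np_n^U(\theta)$ is the volume of

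$$
\{y\in\mathbb R^n:\ y_k\ge0\ \text{ and }\ \theta y_{k-1}-1\le y_k\le\theta y_{k-1}+1\ \text{ for }k=1,\ldots,n\}.
$$

This is $P_n$ with the extra constraints $y_k\ge\theta y_{k-1}-1$. For $-1\le\theta\le\frac12$ they are redundant, since (3) gives $\theta y_{k-1}\le1$ on $P_n$. Thus $2^np_n^U(\theta)=V_n=J_{n+1}(\theta)/n!$. $\square$

**Remark 2.2.** Both ends of the interval have a geometric meaning. The apex belongs to $P_n$ for all $n$ exactly when $\theta\ge-1$. The highest path can return to zero in one step at every time, that is, $\theta a_k\le1$ for all $k$, only when $\theta\le\frac12$.

## 3 The case $\theta<0$

We begin with a lemma that serves for both signs of the drift. Fix $\theta\ne0$ and $n\ge1$. For $0\le j,k\le n$, put

$$
S_j=\theta^{-j}Y_j,\qquad Y_j^{(k)}=\theta^j(S_j-S_k),\qquad A_k=\big\{Y_j^{(k)}\ge0\ \text{ for }j=0,\ldots,n\big\}.
$$

Thus $Y^{(k)}$ is the solution of $y_j=\theta y_{j-1}+X_j$, $1\le j\le n$, that vanishes at time $k$.

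**Lemma 3.1.** *Under the assumptions of Theorem 2 or Theorem 3,*

$$
\mathbb P[A_k]=
\begin{cases}
p_{n-k}(\theta)\,p_k(1/\theta)&\text{if }\theta<0,\\
p_{n-k}(\theta)\,\widetilde p_k(1/\theta)&\text{if }\theta>0.
\end{cases}
$$

*Moreover, $\mathbb P[A_k\cap\{S_k=S_l\}]=0$ for $0\le k<l\le n$.*

*Proof.* Read forwards from time $k$, the path $Y^{(k)}$ is an AR(1) sequence started at $0$, with drift $\theta$ and innovations $X_{k+1},\ldots,X_n$. Read backwards, it obeys $y_{j-1}=y_j/\theta-X_j/\theta$. It is then an AR(1) sequence started at $0$, with drift $1/\theta$ and innovations $-X_k/\theta,\ldots,-X_1/\theta$. The two halves are independent, and multiplying all innovations by a positive constant does not affect persistence. This proves the formula.

If $S_k=S_l$, then $Y_l^{(k)}=0$, so $X_l=W$ with $W=-\theta Y_{l-1}^{(k)}$. The variable $W$ depends only on $X_{k+1},\ldots,X_{l-1}$ and is therefore independent of $X_l$. If $\theta>0$, the absence of atoms gives $\mathbb P[X_l=W]=0$. If $\theta<0$, then $W\ge0$ on $A_k$, and the absence of atoms in $[0,\infty)$ gives $\mathbb P[X_l=W\ge0]=0$. $\square$

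*Proof of Theorem 2.* Among the indices $0\le j\le n$, let $M$ be the largest $S_j$ with $j$ odd, and $m$ the smallest $S_j$ with $j$ even. Since $\theta^j$ has sign $(-1)^j$, we have $A_k=\{M\le S_k\le m\}$. In other words,

$$
A_k=\{M\le m,\ S_k=m\}\quad(k\text{ even}),\qquad A_k=\{M\le m,\ S_k=M\}\quad(k\text{ odd}).
$$

The $A_k$ of either parity therefore have union $\{M\le m\}$. By Lemma 3.1, two of the same parity meet in a null set. Hence $\sum_{k=0}^n(-1)^k\,\mathbb P[A_k]=0$. Insert the value of $\mathbb P[A_k]$ and replace $k$ by $n-k$. $\square$

## 4 The case $\theta>0$

*Proof of Theorem 3.* The case $n=0$ is trivial. For $n\ge1$ all the $\theta^j$ are positive, so $A_k=\{S_k=\min_{0\le j\le n}S_j\}$. These events cover the probability space, and any two meet in a null set by Lemma 3.1. Their probabilities thus add up to $1$, which is the claim after replacing $k$ by $n-k$. $\square$

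## 5 Miscellanea

### 5.1 Cayley polytopes

Let $t>0$ and $\theta=1+t$. The map $x_k=1+ty_k$ sends $P_n$ onto the $t$-Cayley polytope

$$
\{x\in\mathbb R^n:\ 1\le x_k\le(1+t)x_{k-1}\ \text{ for }k=1,\ldots,n\},\qquad x_0=1.
$$

By Proposition 2.1, its volume is $t^nJ_{n+1}(1+t)/n!$. This recovers a theorem of Konvalinka and Pak [7], whose case $t=1$ was Braun's conjecture.

### 5.2 Other intervals and the exact range of validity

Let the innovations be uniform on $[-\alpha,\beta]$ with $\alpha,\beta>0$, and let $\theta\ge-1$ and $n\ge1$. Then

$$
p_n(\theta)\le\Big(\frac{\beta}{\alpha+\beta}\Big)^n\,\frac{J_{n+1}(\theta)}{n!},
$$

with equality if and only if $\theta+\cdots+\theta^{n-1}\le\alpha/\beta$. That this condition is sufficient was observed in [1, §5.3].

To prove this, rescale so that $\beta=1$. As in Section 2, $(1+\alpha)^np_n(\theta)$ is the volume of the part of $P_n$ where $y_k\ge\theta y_{k-1}-\alpha$ for all $k$, which gives the inequality. If the condition holds, these constraints are redundant by (3). If it fails, the point $(a_1,\ldots,a_{n-1},0)\in P_n$ strictly violates the last of them. So do all nearby points of $P_n$, and these form a set of positive volume.
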